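\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Decreasing sequences in the TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aas and Linusson proved that the stationary multi-type TASEP on a ring begins
with a given decreasing sequence with a probability given by a Vandermonde
determinant. We give a short proof by induction. The relevant multiline queues
have an empty first column, and deleting it shortens both the sequence and the
ring by one, so the queues never have to be enumerated. We also give brief
derivations of their formulas for density functions on the continuous ring.
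\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the totally asymmetric simple exclusion process (TASEP) on a
ring of $N$ sites, filled with particles labeled $1,\dots,N$. Let
$u=u_1\dots u_N$ be a permutation with the stationary distribution. Aas and
Linusson \cite[Theorem 5.1]{AaL} proved that, for $1\le x_1<\dots<x_k\le N$,
\begin{equation}\label{E:main}
\mathbb P(u_1=x_k,\dots,u_k=x_1)
=\frac{1}{\prod_{i=1}^{k}\binom Ni}\det\left[\binom{x_i}{j-1}\right]_{i,j=1}^{k}.
\end{equation}
(They write $x_2,\dots,x_n$ for our $x_1,\dots,x_k$.) The formula had been
conjectured by Ayyer and Linusson \cite{AyL}, who proved it for $k\le3$ and used
the case $k=2$ to find the limit shape of random $n$-cores. An analogue for the
TASEP speed process is due to Amir, Angel and Valk\'o \cite{AAV}.

The only earlier proof of \eqref{E:main} for general $k$ that we know of is the
one in \cite{AaL}. It merges the labels into $k+1$ classes and puts the resulting
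multiline queues in bijection with semistandard Young tableaux. Their number is
then matched with the claimed answer through a chain of determinant
manipulations, the Jacobi--Trudi identity, and the hook-content formula for two
different shapes.

\subsection{Results}
In Section~\ref{S:initial} we prove \eqref{E:main} by induction on $k$. The
queues in question have no box in the first column, and removing that column
turns the problem for $(N,k)$ into the problem for $(N-1,k-1)$, see
Lemma~\ref{L:delete}. This replaces the whole enumeration. What remains is one
telescoping sum of Vandermonde determinants. As in \cite{AaL}, the starting point
is the description of the stationary distribution by Ferrari and Martin
\cite{FM}, and this is the only theorem we quote.

Merging labels and then inverting a triangular system is the method of
\cite{AyL,AaL}, and the triangle of forced boxes in the proof of
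Lemma~\ref{L:delete} was noticed in \cite{AaL}. Our contribution is to use the
empty column beside it to set up an induction. For $k=2$ the deletion corresponds
to one of the reduction rules in the matrix solution of Derrida, Janowsky,
Lebowitz and Speer \cite{DJLS}. Other recursions for multiline queues, on a ring
of fixed size, appear in \cite{AS}.

Section~\ref{S:densities} is not needed for \eqref{E:main}. There we apply the
same telescoping sum to the density formulas in \cite[Section 3]{AaL}, where they
are proved with non-intersecting lattice paths. These formulas were generalized
by Aas, Grinberg and Scrimshaw \cite{AGS}, from whom we take the idea of merging
two labels to get a weakly decreasing word.

\section{Background and definitions}\label{S:back}

\subsection{Multi-type TASEP on a ring}
The states of the TASEP are the rearrangements of a fixed word of $N$ positive
integers, written on the cyclically ordered sites $1,\dots,N$. In each step we
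pick a uniformly random site, and exchange its letter with the left neighbor if
that neighbor is larger. The stationary distribution is unique, and hence
invariant under rotation.

Applying a weakly increasing map to the letters turns a TASEP into a TASEP. It
therefore sends the stationary distribution to the stationary distribution. This
is the \emph{projection principle}.

\subsection{Multiline queues}
Let $M=(M_1,\dots,M_k)$, where $0\le M_1<\dots<M_k\le N$. A \emph{multiline
queue} (MLQ) with row sizes $M$ is a $k\times N$ array in which $M_i$ cells of
row $i$ contain a \emph{box} and the others are \emph{vacant}. Rows are numbered
from the top.

The boxes of row $1$ get the label $1$. Once row $i-1$ is labeled, its boxes take
turns in order of increasing label. (Ties are immaterial; we break them from left
to right.) Each of them \emph{searches} row $i$, starting in its own column and
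moving cyclically to the right, and passes its label on to the first unlabeled
box it meets. The boxes of row $i$ that are left over get the label $i$. Since
smaller labels go first,
\begin{equation}\tag{$*$}\label{E:star}
\text{a search never meets a box whose final label exceeds its own.}
\end{equation}
The \emph{word} of the MLQ is its bottom row, with each vacancy read as $k+1$.

\begin{theorem}[Ferrari--Martin \cite{FM}]\label{T:FM}
Put $M_0=0$ and $M_{k+1}=N$. The word of a uniformly random MLQ with $N$ columns
and row sizes $M$ has the stationary distribution of the TASEP with
$M_i-M_{i-1}$ letters equal to $i$, for $1\le i\le k+1$.
\end{theorem}

The cases $M_1=0$ and $M_k=N$ reduce to the usual statement: an empty top row
only raises all labels by one, and a full bottom row copies the word of the rows
above it. By the projection principle, the word in Theorem~\ref{T:FM} is
distributed as a stationary permutation of $1,\dots,N$ in which every entry in
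$(M_{i-1},M_i]$ has been replaced by $i$.

\subsection{Vandermonde determinants}
Write
\[
V(x_1,\dots,x_k)=\prod_{1\le i<j\le k}\frac{x_j-x_i}{j-i}
\qquad\text{and}\qquad
Z_{N,k}=\prod_{i=1}^k\binom Ni .
\]
By Vandermonde's formula, $V(x)=\det[h_{j-1}(x_i)]_{i,j=1}^k$ whenever each $h_j$
is a polynomial with leading term $t^j/j!$. In particular, the right hand side of
\eqref{E:main} is $V(x)/Z_{N,k}$.

For integer sequences $x=(x_1,\dots,x_k)$ and $a=(a_1,\dots,a_{k+1})$, we write
$x\prec a$ if $a_i<x_i\le a_{i+1}$ for all $i$. The next lemma is the classical
recursion for the number of Gelfand--Tsetlin patterns.

\begin{lemma}\label{L:sum}
If $a_1<\dots<a_{k+1}$, then $\sum_{x\prec a}V(x)=V(a)$.
\end{lemma}

\begin{proof}
Take $h_j(t)=\binom{t+j}{j}$, so that $h_0=1$ and $h_j(t)-h_j(t-1)=h_{j-1}(t)$.
In the determinant for $V(a)$, replace each row but the first by its difference
with the preceding row, and expand along the first column. This gives
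\[
V(a)=\det\bigl[h_j(a_{i+1})-h_j(a_i)\bigr]_{i,j=1}^k
=\det\Bigl[\sum_{a_i<x_i\le a_{i+1}}h_{j-1}(x_i)\Bigr]_{i,j=1}^k ,
\]
and the lemma follows by linearity in each row.
\end{proof}

\section{Probability of an initial decreasing sequence}\label{S:initial}

For $1\le x_1<\dots<x_k\le N$, let $f_N(x)$ be the probability that a stationary
permutation of $1,\dots,N$ begins with $x_k\dots x_1$. In this notation
\eqref{E:main} reads as follows.

\begin{theorem}[Aas--Linusson]\label{T:main}
For all $N\ge k\ge1$ and $1\le x_1<\dots<x_k\le N$, we have
$f_N(x)=V(x)/Z_{N,k}$.
\end{theorem}

We deduce it from a relation between rings of sizes $N$ and $N-1$.

\begin{lemma}\label{L:delete}
Let $k\ge2$ and $0\le M_1<\dots<M_k<N$, and write $(M,N)=(M_1,\dots,M_k,N)$. Then
\begin{equation}\label{E:delete}
\sum_{x\prec(M,N)}f_N(x)
=\prod_{i=1}^k\frac{N-M_i}{N}\cdot\sum_{y\prec M}f_{N-1}(y).
\end{equation}
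\end{lemma}

\begin{proof}
Consider uniformly random MLQs with row sizes $M$. By Theorem~\ref{T:FM} and the
projection principle, the sum on the left is the probability that the word of
such an MLQ with $N$ columns begins with $k+1,k,\dots,2$. The sum on the right is
the probability that the word of one with $N-1$ columns begins with $k,\dots,2$.

Suppose that the word begins with $k+1,k,\dots,2$. We claim that
\begin{center}
row $i$ begins with $k+1-i$ vacancies, followed by boxes labeled $i,i-1,\dots,2$.
\end{center}
For $i=k$ this is the assumption. Suppose it holds for some $i\ge2$. The first
box of row $i$ has the label $i$, so by \eqref{E:star} no search meets it. Hence
row $i-1$ is vacant up to and including the column of that box. Each of the next
boxes, labeled $i-1,\dots,2$, has a larger label immediately to its left, so by
\eqref{E:star} it received its label from directly above. This proves the claim
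for $i-1$, and thus for all rows. In particular, the first column is empty.

Deleting an empty column changes no label. So the word begins with
$k+1,k,\dots,2$ if and only if the first column is empty and the other $N-1$
columns form an MLQ whose word begins with $k,\dots,2$. The rows are independent,
so the first column is empty with probability $\prod_i(N-M_i)/N$. Given that it
is, the other columns form a uniformly random MLQ with row sizes $M$.
\end{proof}

\begin{example}
Let $N=7$ and $M=(1,3,5)$. We show boxes by their labels and vacancies by dots.
Deleting the first column turns the word $4323412$ into $323412$:
\[
\begin{array}{c|cccccc}
\cdot&\cdot&\cdot&1&\cdot&\cdot&\cdot\\
\cdot&\cdot&\mathbf2&\cdot&1&2&\cdot\\
\cdot&\mathbf3&\mathbf2&3&\cdot&1&2
\end{array}
\qquad\longmapsto\qquad
\begin{array}{cccccc}
\cdot&\cdot&1&\cdot&\cdot&\cdot\\
\cdot&\mathbf2&\cdot&1&2&\cdot\\
\mathbf3&\mathbf2&3&\cdot&1&2
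\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{T:main}]
We use induction on $k$, for all $N$ at once. For $k=1$ both sides are $1/N$, by
rotation invariance. Let $k\ge2$, and let $M$ be as in Lemma~\ref{L:delete}. From
the definitions and $\binom Ni=\frac Ni\binom{N-1}{i-1}$ we have
\[
V(M,N)=\frac{\prod_{i=1}^k(N-M_i)}{k!}\,V(M),
\qquad
Z_{N,k}=\frac{N^k}{k!}\,Z_{N-1,k-1}.
\]
By the induction hypothesis and Lemma~\ref{L:sum}, the sum on the right of
\eqref{E:delete} is $V(M)/Z_{N-1,k-1}$. Hence, using Lemma~\ref{L:sum} again,
\begin{equation}\label{E:sums}
\sum_{x\prec(M,N)}f_N(x)=\frac{V(M,N)}{Z_{N,k}}
=\sum_{x\prec(M,N)}\frac{V(x)}{Z_{N,k}}.
\end{equation}

Suppose that the theorem fails for this $N$ and $k$. Choose a counterexample $z$
with $z_1+\dots+z_k$ maximal, and put $M_i=z_i-1$. Then $z\prec(M,N)$, and every
other $x\prec(M,N)$ has a larger sum, since $x_i\ge z_i$ for all $i$. So the two
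sums in \eqref{E:sums} differ in exactly one term, a contradiction.
\end{proof}

\section{Discrete and continuous density functions}\label{S:densities}

For a permutation $\pi$ of $1,\dots,n$ and $1\le b_1<\dots<b_n\le N$, let
$G_\pi(b)$ be the number of MLQs with $N$ columns and row sizes $1,\dots,n$ whose
bottom row has the label $\pi_i$ in column $b_i$, for each $i$. Let
$w_0=n\dots21$, and let $s_kw_0$ be obtained from $w_0$ by interchanging $k$ and
$k+1$.

\subsection{The discrete chain}
We begin with the other Vandermonde formula of \cite{AaL}.

\begin{proposition}\label{P:w0}
We have $G_{w_0}(b)=V(b)$.
\end{proposition}

\begin{proof}
This is clear for $n=1$. If the bottom row reads $w_0$, then by \eqref{E:star}
the search that ends at $b_{i+1}$ does not meet $b_i$, so it starts in a column
$c_i\in(b_i,b_{i+1}]$. Thus the row above reads $n-1,\dots,1$ in columns
$c\prec b$. Conversely, any such row produces $w_0$. By induction and
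Lemma~\ref{L:sum}, $G_{w_0}(b)=\sum_{c\prec b}V(c)=V(b)$.
\end{proof}

Let $\nabla_i$ be the backward difference $F(t)\mapsto F(t)-F(t-1)$ in the $i$th
variable, and for $b$ of length $n>k$ put
\[
D_k(b)=\nabla_{n-k+1}\cdots\nabla_nV(b).
\]
With $h_j(t)=\binom{t+j}{j}$ and $h_{-1}=0$, this is the determinant with entries
$h_{j-1}(b_i)$ in the first $n-k$ rows and $h_{j-2}(b_i)$ in the last $k$ rows,
called $\det A_k$ in \cite{AaL}. The next theorem is proved there for $k=1,2$,
and in \cite{AGS} for all $k$.

\begin{theorem}\label{T:sk}
For $n>k\ge1$, we have $G_{s_kw_0}(b)=\binom NkD_k(b)-G_{w_0}(b)$.
\end{theorem}

\begin{proof}
Let $H(b)$ be the number of MLQs with row sizes $1,\dots,k-1,k+1,\dots,n$ whose
bottom row has weakly decreasing labels in the columns $b$. The only repeated
label is $k$, in columns $b_p$ and $b_{p+1}$, where $p=n-k$. The permutations
that become weakly decreasing when $k$ and $k+1$ are merged are $w_0$ and
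$s_kw_0$. So Theorem~\ref{T:FM} and the projection principle give
\[
\frac{G_{w_0}(b)+G_{s_kw_0}(b)}{Z_{N,n}}=\frac{H(b)}{Z_{N,n}/\binom Nk},
\]
and we must show that $H=D_k$. The proof of Lemma~\ref{L:sum}, with differences
taken among the first $p$ rows only, gives
\begin{equation}\label{E:D}
D_k(b)=\sum_{(c_1,\dots,c_{p-1})\prec(b_1,\dots,b_p)}
V(c_1,\dots,c_{p-1},b_{p+1},\dots,b_n).
\end{equation}

We fix $k$ and use induction on $p$. If $p=1$, the searches in the bottom row end
at $b_3,\dots,b_n$, and the argument for Proposition~\ref{P:w0} gives
$H(b)=V(b_2,\dots,b_n)=D_k(b)$.

Let $p\ge2$. By \eqref{E:star}, a search with a label other than $k$ stops at the
first box it meets, and the two searches with label $k$ do not meet $b_{p-1}$. So
the row above the bottom row has weakly decreasing labels, in columns
$c_1<\dots<c_{n-1}$ with
\[
b_i<c_i\le b_{i+1}\quad(i\ne p),\qquad c_{p-1}<c_p\le b_{p+1}.
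\]
Conversely, any such row produces the required bottom row. By induction, $H(b)$
is the sum of $\nabla_p\cdots\nabla_{n-1}V(c)$ over these $c$. Sum over
$c_p,\dots,c_{n-1}$, in this order. Each sum telescopes, and its lower boundary
term vanishes because two arguments of $V$ coincide. The upper boundary terms set
$c_i=b_{i+1}$ for $i\ge p$, which leaves \eqref{E:D}.
\end{proof}

\subsection{The continuous chain}
Scale the ring to length $1$ and let $N\to\infty$ with $n$ fixed. The limiting
density for finding $\pi_1,\dots,\pi_n$ at $q_1<\dots<q_n$ is
$g_\pi(q)=\lim N^nG_\pi(b)/Z_{N,n}$, where $b/N\to q$.

\begin{theorem}[\cite{AaL,AGS}]
For $n>k\ge1$ and $0\le q_1<\dots<q_n<1$,
\[
g_{w_0}=n!\prod_{i<j}(q_j-q_i),
\qquad
g_{s_kw_0}=\left(\frac1{k!}
\frac{\partial^k}{\partial q_{n-k+1}\cdots\partial q_n}-1\right)g_{w_0}.
\]
\end{theorem}

\begin{proof}
The expressions in Proposition~\ref{P:w0} and Theorem~\ref{T:sk} are polynomials
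in $(b,N)$ of degree $\binom n2$, while
$Z_{N,n}/N^n\sim N^{\binom n2}/(1!\,2!\cdots n!)$. So the convergence is uniform
and only the terms of top degree contribute. These are obtained by replacing
$\binom Nk$ by $N^k/k!$ and each $\nabla_i$ by $\partial/\partial b_i$.
\end{proof}

\begin{remark}
Aas and Linusson ask why Theorem~\ref{T:main} and Proposition~\ref{P:w0} give the
same determinant. In the proofs above both come from the recursion in
Lemma~\ref{L:sum}, reached by removing a column of the queue in one case and a
row in the other. We do not claim a bijection between the two events.
\end{remark}

\end{document}
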